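\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\per}{per}
\newcommand{\E}{\mathbb{E}}

\title{The Kim--Roush Maximum of $\per(I-A)$: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a doubly stochastic matrix of order $2k+1\ge3$. Lavi recently
proved the sharp inequality
\[
\per(I-A)\le3\cdot2^{k-2},
\]
conjectured by Kim and Roush in 1981, and found all cases of equality. That
proof passes through a reduction to symmetric matrices. We give a shorter
proof of the full theorem that needs no such reduction. It combines a
counting bound for a single map with one elementary inequality in four
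entries of $A$. The remainder in the resulting estimate is a weighted sum of
squares, which also helps to identify the maximizers.
\end{abstract}

\section{Introduction}

The permanent of a square matrix $D=(d_{ij})$ of order $n$ is
\[
\per D=\sum_{\sigma\in S_n}\prod_{i=1}^n d_{i,\sigma(i)}.
\]
Let $\Omega_n$ be the set of doubly stochastic matrices of order $n$, that
is, nonnegative matrices whose rows and columns all sum to one. This note
concerns the largest value of $\per(I-A)$ on $\Omega_n$.

Kim and Roush \cite{kimroush1981} showed that
$\per(I-A)\le2^{\lfloor n/2\rfloor}$ for every row-stochastic $A$. On
$\Omega_n$ this bound is attained when $n$ is even. For $n=2k+1\ge3$ they
conjectured that the best doubly stochastic choice is
\[
A_\star=\frac12(J_3-I_3)\oplus P_2^{\oplus(k-1)},
\qquad
P_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\tag{1.1}
\]
where every entry of $J_3$ is one, and they confirmed this for $n=3$.

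The question became Conjecture 35 in Minc's list \cite{minc1987} and was
still open in the survey of Cheon and Wanless \cite{cheonwanless2005}. Chen
and Cao \cite{chencao2018} found the maximum over doubly substochastic
matrices with a given entry sum $s$, provided that $n$ is even or
$s\le n-1$. The conjecture was settled in August 2026 by Lavi
\cite{lavi2026}, whose account of the early history we have followed. We know
of no other proof. Our purpose is to give a simpler one, including the
equality statement.

\begin{theorem}[Lavi]
Let $k\ge1$. Then
\[
\boxed{\max_{A\in\Omega_{2k+1}}\per(I-A)=3\cdot2^{k-2}.}
\tag{1.2}
\]
The maximizers are precisely the matrices $PA_\star P^{\mathsf T}$ with $P$ a
permutation matrix. There are $\binom{2k+1}{3}(2k-3)!!$ of them, where
$(-1)!!=1$.
\end{theorem}

The argument runs as follows. The rows of $A$ define a random map $F$, and
$\per(I-A)=\E Z(F)$ for a weight $Z$ that depends on the cycles of the map.
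Let $\tau$ be the indicator of the maps of largest weight, and let $N$ count
the ways in which a map splits into a three-point path and $k-1$ two-cycles.
We show that
\[
2^{2-k}Z+N-2\tau\le3\quad\text{for every map},
\qquad\text{and}\qquad
\E\bigl[N(F)-2\tau(F)\bigr]\ge0.
\tag{1.3}
\]
Averaging the first inequality and using the second gives the upper bound.

The formula $\per(I-A)=\E Z(F)$ is due to Kim and Roush. The quantities
$\E\tau(F)$ and $\E N(F)$ are Lavi's top-layer mass $m_k$ and released-path
mass $B$. The first inequality in (1.3) is a pointwise form of the counting in
\cite[Lemmas~3.2 and~5.2]{lavi2026}. For symmetric matrices the second is
\cite[Lemma~5.1]{lavi2026}, proved there by pairing each path with its
reverse.

What is new here is that the second inequality holds for \emph{every} doubly
stochastic matrix, because of the one-line estimate (4.4). This removes the
most technical part of the earlier proof, the symmetrization theorem of
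\cite[Section~4]{lavi2026}. That theorem compares $A$ with
$(A+A^{\mathsf T})/2$ by means of an auxiliary triangle charge, a cubic
identity in six variables, the positivity of a cubic form, and a termwise
comparison of hafnian expansions split according to sign. None of these is
needed below. For equality we follow Lavi in examining the maps of positive
probability, but in place of an analysis of the support digraph we only alter
one permutation at one point.

Section 2 fixes notation, and Sections 3 and 4 prove the two inequalities in
(1.3). Sections 5 and 6 deduce the maximum and the maximizers. The only result
used without proof is Birkhoff's theorem \cite{birkhoff1946} that every doubly
stochastic matrix is a convex combination of permutation matrices.

\section{Maps, pairings, and frames}

Throughout, $n=2k+1\ge3$, $[n]=\{1,\ldots,n\}$, and
$A=(a_{ij})\in\Omega_n$. Let $F:[n]\to[n]$ be the random map whose values are
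independent, with $\Pr(F(i)=j)=a_{ij}$.

The cycles of a map $f:[n]\to[n]$ are its periodic orbits, so a fixed point
is an odd cycle. Put
\[
Z(f)=\prod_{\gamma\text{ a cycle of }f}\bigl(1+(-1)^{|\gamma|}\bigr).
\]
Let $\tau(f)=1$ if $f$ has $k$ two-cycles and no fixed point, and let
$\tau(f)=0$ otherwise.

We say that $f$ \textbf{pairs off} a set if that set is a union, possibly
empty, of two-cycles of $f$. For $S\subseteq[n]$ put
\[
H_S=\Pr\bigl(F\text{ pairs off }[n]\setminus S\bigr).
\]
This event is independent of the values of $F$ on $S$. We abbreviate
$H_{\{v\}}$ and $H_{\{v,u,w\}}$ to $H_v$ and $H_{vuw}$.

A \textbf{frame} of $f$ is an ordered triple $(v,u,w)$ of distinct points
such that $f(v)=u$, $f(u)=w$, and $f$ pairs off the other $n-3$ points. No
condition is placed on $f(w)$. Let $N(f)$ be the number of frames of $f$.
Sums over $v,u,w$ always range over ordered triples of distinct points.

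\section{The positive expansion and a pointwise bound}

We include a proof of the Kim--Roush formula.

\begin{proposition}[positive expansion]
We have $\per(I-A)=\E Z(F)$.
\end{proposition}

\begin{proof}
Let $D_f$ be the $0$--$1$ matrix with ones in the positions $(i,f(i))$. The
matrix $I-D_F$ has independent rows and mean $I-A$, so
$\per(I-A)=\E\per(I-D_F)$. Expand $\per(I-D_f)$ by linearity in the rows,
taking those indexed by a set $S$ from $-D_f$ and the others from $I$. The
resulting term is $(-1)^{|S|}$ if $f$ permutes $S$, that is, if $S$ is a union
of cycles of $f$, and is zero otherwise. These terms add up to $Z(f)$.
\end{proof}

\begin{lemma}[pointwise bound]
Every map $f:[n]\to[n]$ satisfies
\[
2^{2-k}Z(f)+N(f)-2\tau(f)\le3.
\tag{3.1}
\]
If $f$ has an odd cycle and equality holds, then $f$ is a permutation
consisting of one three-cycle and $k-1$ two-cycles.
\end{lemma}

\begin{proof}
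A frame of $f$ is determined by its first point, and all other points of $[n]$
lie in the image of $f$.

Suppose that $f$ is not a permutation. Some point is then missing from its
image, and every frame must start there, so $N(f)\le1$. If $f$ has an odd
cycle, then $Z(f)=0$ and the left side of (3.1) is at most $1$. Otherwise $f$
has $c\le k$ cycles, all even, and $c=k$ forces $\tau(f)=1$. Hence
$Z(f)=2^c\le2^{k-1}(1+\tau(f))$, which gives (3.1).

Suppose that $f$ is a permutation. Since $n$ is odd, $f$ has an odd cycle and
$Z(f)=0$. If $f$ has no frame, then (3.1) is strict. If it has a frame
$(v,u,w)$, then $f(w)=v$, so $f$ consists of one three-cycle and $k-1$
two-cycles. In that case $N(f)=3$ and $\tau(f)=0$.
\end{proof}

\section{The reversal inequality}

The column sums of $A$ enter the upper bound only through the next lemma.

\begin{lemma}[path reversal]
For every $A\in\Omega_n$,
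\[
\E\bigl[N(F)-2\tau(F)\bigr]
\ge\frac12\sum_{v,u,w}H_{vuw}\,(a_{vu}a_{uw}-a_{wu}a_{uv})^2.
\tag{4.1}
\]
\end{lemma}

\begin{proof}
By the definitions and independence,
\[
\E N(F)=\sum_{v,u,w}H_{vuw}\,a_{vu}a_{uw},
\qquad
\E\tau(F)=\sum_v(1-a_{vv})H_v.
\tag{4.2}
\]
Row $v$ and column $v$ both sum to one, so
$2(1-a_{vv})=\sum_{u\ne v}(a_{vu}+a_{uv})$. For each fixed $u\ne v$, splitting
according to the partner $w$ of $u$ gives
$H_v=\sum_{w\ne u,v}a_{uw}a_{wu}H_{vuw}$. Therefore
\[
2\,\E\tau(F)
=\sum_{v,u,w}H_{vuw}\,(a_{vu}+a_{uv})a_{uw}a_{wu}
=\sum_{v,u,w}H_{vuw}\,a_{vu}a_{uw}(a_{wu}+a_{uv}),
\tag{4.3}
\]
where the last step exchanges the names $v$ and $w$ in the terms
$a_{uv}a_{uw}a_{wu}$.

For each triple, let $x=a_{vu}a_{uw}$ and $y=a_{wu}a_{uv}$ be the weights of
the path $v\to u\to w$ and of its reverse. Column $u$ gives
$1-a_{wu}\ge a_{vu}$, and row $u$ gives $1-a_{uv}\ge a_{uw}$. Hence
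\[
\boxed{1-a_{wu}-a_{uv}=(1-a_{wu})(1-a_{uv})-y\ge x-y.}
\tag{4.4}
\]
By (4.2)--(4.4),
\[
\E\bigl[N(F)-2\tau(F)\bigr]
=\sum_{v,u,w}H_{vuw}\,x(1-a_{wu}-a_{uv})
\ge\sum_{v,u,w}H_{vuw}\,x(x-y).
\]
Reversing a triple exchanges $x$ and $y$ and preserves $H_{vuw}$. Since
$x(x-y)+y(y-x)=(x-y)^2$, the last sum is the right side of (4.1).
\end{proof}

\section{Proof of the main theorem}

Take expectations in (3.1). Proposition 3.1 and Lemma 4.1 give
\[
2^{2-k}\per(I-A)
\le3-\frac12\sum_{v,u,w}H_{vuw}\,(a_{vu}a_{uw}-a_{wu}a_{uv})^2
\le3.
\tag{5.1}
\]
The $3\times3$ block of $I-A_\star$ has permanent
$1+\frac34-\frac14=\frac32$, and each of its $k-1$ other blocks has permanent
$2$. Thus $\per(I-A_\star)=3\cdot2^{k-2}$, and the same value is attained at
every $PA_\star P^{\mathsf T}$. This proves (1.2). \hfill$\square$

\section{Classification of equality}

Let $A$ be a maximizer. Then every term of the sum in (5.1) vanishes, and
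(3.1) is an equality for every map of positive probability.

Birkhoff's theorem supplies a permutation $\sigma$ with $a_{i,\sigma(i)}>0$
for all $i$. As $n$ is odd, $\sigma$ has an odd cycle. By Lemma 3.2 it
therefore consists of a three-cycle $v\to u\to w\to v$ and $k-1$ two-cycles.
Put $T=\{v,u,w\}$.

Alter $\sigma$ at a single point $i$, either by giving $i\notin T$ any new
value or by sending $i\in T$ to itself. The new map is not a permutation, and
it has an odd cycle, namely $T$ or $\{i\}$. By Lemma 3.2 it makes (3.1) strict,
so it has probability zero. Its unaltered values all have positive
probability, and hence
\[
a_{ij}=0\quad(i\notin T,\ j\ne\sigma(i)),
\qquad
a_{ii}=0\quad(i\in T).
\]
Thus $a_{i,\sigma(i)}=1$ for $i\notin T$, and these entries use up all rows
and columns outside $T$. It follows that $H_T=1$ and, up to relabelling,
$A=A_1\oplus P_2^{\oplus(k-1)}$, where $A_1\in\Omega_3$ has zero diagonal.

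By Birkhoff's theorem again, $A_1$ is a convex combination of the two
three-cycles on $T$, with coefficients $t$ and $1-t$, say. The term $(v,u,w)$
in (5.1) vanishes, so $t^2=(1-t)^2$ and $t=\frac12$. Hence
$A=PA_\star P^{\mathsf T}$ for some permutation matrix $P$.

Such matrices correspond bijectively to the choices of a three-point set $T$
and a perfect matching of its complement, so there are
$\binom{2k+1}{3}(2k-3)!!$ of them. Theorem 1.1 follows. \hfill$\square$

\end{document}
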